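\documentclass{amsart}
\usepackage{amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}

\newcommand{\Sp}{\ensuremath{\mathsf{S}}}
\newcommand{\SU}{\ensuremath{\mathsf{SU}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sh}{\mathbf{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{Grothendieck's cohomology founded on first order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: McLarty founded Grothendieck's large structures on finite order arithmetic. We found sheafification, infinite resolutions, derived categories, direct images and the Leray spectral sequence, for arbitrary ringed sites, on a theory of universes conservative over Peano arithmetic. For sites with finite covers, which suffice for \'etale cohomology, a fragment with the strength of primitive recursive arithmetic is enough. Both levels are exact. Injectivity must be taken relative to a universe, since absolute injectives bring back the power set axiom.

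\section{Outline}

The SGA use universes to treat all the sheaves on a site as one structure. \citet{McLarge} lowered the logical cost of this to finite order arithmetic, and observed that it can go no lower while sets form an elementary topos with infinity. Special cases have gone lower. \citet{McZar} puts Zariski cohomology of Noetherian schemes in second order arithmetic, by a finiteness theorem which he shows fails for the \'etale topology. For \'etale cohomology he proposed third order arithmetic \citep{McFOM}. We know of no better bounds.

The last section of \citet{McLarge} suggests that the constructions used in number theory might be confined to a conservative extension of Peano arithmetic (PA). We do this for the general machinery of cohomology, on all sites. Write I$\Sigma_1$ for PA with only $\Sigma_1$ induction. For RCA$_0$, ACA$_0$ and primitive recursive arithmetic (PRA) see \citet{Simpson}.

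\begin{main}
There are theories $\Sp\subset\SU$ of sets, neither of which assumes sets are countable, with these properties.
\begin{enumerate}
\item \Sp\ is interpretable in \emph{I}$\Sigma_1$ and conservative over it, hence $\Pi_2$-conservative over \emph{PRA}. \SU, which has an axiom of universes, is interpretable in \emph{ACA}$_0$ and conservative over \emph{PA}.
\item For every ringed finitary site \Sp\ provides associated sheaves, Giraud's exactness properties, infinite flasque resolutions, the derived category, the functors $R\Gamma$ and $Rf_*$ on bounded below complexes, the Leray spectral sequence, and a comparison lemma.
\item For every ringed site in a universe $\U$, with no condition on limits or covers, \SU\ provides the same tools, and infinite $\U$-injective resolutions, for sheaves on its category of $\U$-presheaves.
\item In ordinary set theory, with $\U$ a full power set, these constructions give the usual cohomology groups and higher direct images.
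\item Both levels are exact. Over \emph{RCA}$_0$, the existence of $H^1$ as a countable group on one fixed finitary site implies \emph{ACA}$_0$. If groups may have $\Sigma_1$ equality, the formula for $H^0$ of a point implies \emph{I}$\Sigma_1$ over elementary arithmetic with $\Sigma_1$ collection.
\end{enumerate}
\end{main}

Sections~\ref{S:sets}--\ref{S:tools} treat finitary sites. They build all degrees of a resolution in one positive recursion, and verify it using only existential induction. Section~\ref{S:universes} makes every site finitary in the next universe. Section~\ref{S:lower} proves the lower bounds.

We do not claim every theorem of the SGA. The elementary topos axioms and absolute injectives are unavailable at this level (Theorem~\ref{T:power}). We do not treat the converse half of Giraud's theorem, derived functors of unbounded complexes, or duality theorems. Section~\ref{S:Fermat} says what remains for Fermat's Last Theorem.

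\section{Set theory for basic cohomology}\label{S:sets}

\subsection{Positive comprehension}

The theory \Sp\ has classical logic and two sorts, \emph{individuals} and \emph{sets} of individuals. Among the individuals are \emph{numbers} and \emph{lists}. The numbers $\N$ form the nonnegative part of a discretely ordered ring. A list $s$ has a length $|s|\in\N$ and entries $s_i$ for $i<|s|$, and these determine it. There is an empty list, and any list can be extended by any individual. Pairs are lists of length two.

A \emph{$\Sigma$ formula} is built from atomic formulas about individuals, their negations, and formulas $t\in X$, using $\wedge$, $\vee$, $\exists x$ over individuals, and $\forall i<t$ over numbers. So set variables occur only positively. The remaining axioms say, for each $\Sigma$ formula $\phi$ with any parameters, that $\{x\mid\phi(x)\}$ is a set and that $\phi$ obeys induction on $\N$.

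In ordinary set theory, any set containing $\N$ and closed under finite sequences and their entries gives a model, with all its subsets as sets. Call this a \emph{standard model}. So the theorems of \Sp\ apply to structures of every cardinality.

\begin{theorem}\label{T:S}
\Sp\ is interpretable in \emph{I}$\Sigma_1$ and has the same arithmetic theorems.
\end{theorem}
\begin{proof}
Take individuals to be numbers, with the usual coding of lists, and sets to be indices of $\Sigma_1$ sets. I$\Sigma_1$ proves $\Sigma_1$ collection, so $\Sigma$ formulas become $\Sigma_1$. Induction follows, and comprehension follows from the universal $\Sigma_1$ formula. The interpretation fixes arithmetic. Conversely \Sp\ contains I$\Sigma_1$.
\end{proof}

By Parsons's theorem I$\Sigma_1$ is $\Pi_2$-conservative over PRA \citep[IX.3]{Simpson}. From here through Section~\ref{SS:direct} we work in \Sp, and \emph{induction} means induction on a $\Sigma$ formula.

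\begin{lemma}\label{L:finite}
Let $\phi$ be $\Sigma$.
\begin{itemize}
\item[a)] If $\forall i<n\,\exists x\,\phi(i,x)$, there is a list of witnesses.
\item[b)] There is a list of exactly those $i<n$ with $\phi(i)$.
\end{itemize}
\end{lemma}
\begin{proof}
For a) use induction on the length of the list. For b), consider the $\Sigma$ statement that some increasing list of $k$ numbers below $n$ has all entries satisfying $\phi$. It holds for $k=0$ and fails for $k=n+1$. So it holds for some $k$ and fails for $k+1$. A list for this $k$ omits nothing.
\end{proof}

The next lemma replaces the axiom of replacement. It is a simple case of Gandy's theorem on inductive definitions \citep{Barwise}.

\begin{lemma}\label{L:recursion}
For a $\Sigma$ formula $\phi(x,m,X)$ and a set $Z$ there is a set $Y$ of pairs whose sections satisfy
\[Y_0=Z,\qquad Y_{m+1}=\{x\mid\phi(x,m,Y_m)\}.\]
It is $\Sigma$-definable from $Z$ and the parameters of $\phi$.
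\end{lemma}
\begin{proof}
A $\Sigma$ formula is monotone in $X$. If it holds of $X$ then it holds of the entries of some list of members of $X$. This is proved along the construction of the formula, using Lemma~\ref{L:finite}a and concatenation at bounded quantifiers.

Call a list of pairs \emph{good} if each entry is either $\langle0,x\rangle$ with $x\in Z$, or $\langle m+1,x\rangle$ where $\phi(x,m,X)$ holds with $X$ the set of $y$ such that $\langle m,y\rangle$ is in the list. Let $Y$ be the set of entries of good lists. If $x\in Y_{m+1}$ then $\phi(x,m,Y_m)$ by monotonicity. Conversely if $\phi(x,m,Y_m)$, finitely many members of $Y_m$ suffice. Concatenate good lists for them and append $\langle m+1,x\rangle$.
\end{proof}

\subsection{Presented sets}\label{SS:presented}

A \emph{presented set} is a set of names with an equivalence relation which is also a set. We write that relation as equality. A \emph{map} is a set of pairs of names which respects equality and is total and single valued up to equality. An indexed family is a single set of pairs. All our rings, modules and sets of arrows are presented sets. This is a classical version of working in one of Joyal's arithmetic universes \citep{Maietti}, which \citet{Vickers} has advocated as a predicative substitute for toposes.

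Finite limits, images, disjoint unions and quotients exist by comprehension. A bijection has an inverse, namely the converse relation. The free module on a presented set consists of lists $\sum r_kx_k$. Such a list is zero if its indices can be partitioned into blocks on which the $x_k$ are equal and the $r_k$ sum to zero. Lemma~\ref{L:finite}b sorts any list into its equality classes, so this has the usual properties. Thus we have direct sums, cokernels, and modules given by generators and relators. Vanishing of a word modulo a set of relators is a $\Sigma$ condition on that set. We have no function sets and no infinite products, and inequality need not be a set.

Categories such as that of all modules are definable classes. In any model of \Sp\ they are ordinary categories. So by the completeness theorem, a first order fact about abstract abelian or triangulated categories is provable for them once its hypotheses are. We use this for diagram chases and calculi of fractions, and never for an argument by induction.

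\section{Basic cohomology in \Sp}\label{S:basic}

\subsection{Finitary sites}

\begin{definition}
A \emph{finitary site} is a category $C$ with a set of objects, a presented set of arrows, and all finite limits, whose finite limit cones form a set. It comes with a set of finite families $\{V_j\to U\}$ called \emph{covers}. These include the isomorphisms and are closed under reindexing, pullback and composition.
\end{definition}

In ordinary mathematics these sites present the coherent toposes. They give Galois cohomology and the Zariski, \'etale and fppf cohomology of quasi-compact quasi-separated schemes. The \'etale site of a scheme of finite type over $\Z$ can be taken countable.

We use finite lists of objects as formal disjoint unions. An arrow $(V_j)\to(U_i)$ gives each $j$ an index $i$ and an arrow $V_j\to U_i$. Lists have finite limits, with one component for each compatible choice of indices. An arrow of lists is a cover if it is a cover over each $U_i$. A presheaf extends to lists by $F((U_i))=\prod_iF(U_i)$. So from now on each cover is one arrow $V\to U$, and $F$ is a \emph{sheaf} if $F(U)$ is always the equalizer of $F(V)\rightrightarrows F(V\times_UV)$.

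A condition on sections holds \emph{locally} if it holds after restriction to some cover. If the condition is $\Sigma$, so is its local form. Suppose finitely many $\Sigma$ conditions, each stable under restriction, hold locally. Then they hold together on one cover, by Lemma~\ref{L:finite}a and induction on their number. A \emph{local isomorphism} is a map of presheaves which is locally injective and locally surjective.

\begin{theorem}\label{T:sheaves}
The inclusion of sheaves in presheaves has a left exact left adjoint $\sh$. Sheaves have finite limits, stable disjoint set-indexed coproducts, and stable effective quotients of equivalence relations. The sheaves associated to representables generate.
\end{theorem}
\begin{proof}
A section of $\sh F$ over $U$ is a cover $V\to U$ with an $s\in F(V)$ whose two restrictions to $V\times_UV$ are locally equal. Say $(V,s)=(V',s')$ if $s$ and $s'$ are locally equal on $V\times_UV'$. These conditions are $\Sigma$. So $\sh F$ is a presheaf, with restriction by pullback, and $F\to\sh F$ is a local isomorphism. Given a cover $W\to U$, a matching section $(V\to W,s)$ glues to $(V\to U,s)$. The gluing is unique since covers compose. So $\sh F$ is a sheaf.

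A map to a sheaf $G$ extends uniquely along any local isomorphism: lift a section locally, map it to $G$, and glue. The graph of the extension is $\Sigma$. This gives the adjunction, and shows that local isomorphisms between sheaves are invertible. Products and pullbacks of local isomorphisms are local isomorphisms, so $\sh$ is left exact. Presheaves have the listed limits and colimits pointwise, and are generated by representables. A left exact reflection passes these properties to sheaves.
\end{proof}

\subsection{Hypercovers}

Fix a presheaf of rings $R$. \emph{Module} will mean presheaf of $R$-modules. Let $R[U]$ be the free module on the presheaf represented by $U$, so $\Hom(R[U],F)=F(U)$. A module is \emph{finitely presented} if it is the cokernel of a map $R[V]\to R[U]$. A map out of it is then named by one section satisfying one equation.

A module is \emph{locally zero} if each section is. These modules are closed under submodules, quotients and extensions. A complex is \emph{locally acyclic} if its cohomology presheaves are locally zero. A \emph{local quasi-isomorphism} is a map with locally acyclic cone.

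Hypercovers are due to Verdier (SGA~4 V.7). We use finite ones without degeneracies. An \emph{$n$-hypercover} of $U$ has objects $U_{-1}=U,U_0,\dots,U_n$ and faces $d_0,\dots,d_p\colon U_p\to U_{p-1}$ with $d_id_j=d_{j-1}d_i$ for $i<j$. We require each induced arrow $U_p\to M_p$ to be a cover. Here $M_0=U$, and for $p>0$ the object $M_p$ is the finite limit representing tuples $(x_0,\dots,x_p)$ in $U_{p-1}$ with $d_ix_j=d_{j-1}x_i$ for $i<j$. Hypercovers are finite data subject to a $\Sigma$ condition, so they form a set. Write $\partial=\sum(-1)^id_i$ and $\delta=\sum(-1)^id_i^*$.

\begin{lemma}\label{L:exact}
For an $n$-hypercover, $R[U_n]\to\dots\to R[U_0]\to R[U]\to0$ is locally exact at $R[U_p]$ for $-1\le p<n$.
\end{lemma}
\begin{proof}
Let $z=\sum r_kx_k$ be a cycle over $V$, with $x_k\colon V\to U_p$. For $-1\le r\le p$ let $Y_r$ list the iterated faces of the $x_k$ which land in $U_r$. By Lemma~\ref{L:finite}b we can keep exactly one name for each.

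By induction on $r$ we find a cover $W\to V$ and, for each $y$ in $Y_{-1},\dots,Y_r$, an arrow $cy$ from $W$ to the next higher term of the hypercover with
\[d_0cy=y,\qquad d_{i+1}cy=cd_iy.\]
For $y\in Y_r$ these equations prescribe the faces $(y,cd_0y,\dots,cd_ry)$. This tuple lies in $M_{r+1}$. Indeed the matching condition for $0<j$ reads $d_0cd_{j-1}y=d_{j-1}y$, and for $0<i<j$ it reads $cd_{i-1}d_{j-1}y=cd_{j-2}d_{i-1}y$. So after refining $W$ all these finitely many tuples lift to $U_{r+1}$.

Now $\partial cy=y-c\partial y$, so $z=\partial cz$ on $W$.
\end{proof}

In this paper a module $F$ is \emph{flasque} if for every hypercover the sequence
\[0\to F(U)\to F(U_0)\to\dots\to F(U_n)\]
is exact at each term before the last. Truncated \v Cech nerves are hypercovers. So a flasque module is a sheaf, and its augmented \v Cech complexes are exact.

\begin{lemma}\label{L:acyclic}
If $N$ is a bounded below, locally acyclic complex of flasque modules, then $N(U)$ is acyclic for every $U$.
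\end{lemma}
\begin{proof}
We may suppose $N$ vanishes in negative degrees. Let $x_{-1}\in N^n(U)$ be a cycle. By induction on $p\le n$ we build a $p$-hypercover and sections $x_p\in N^{n-1-p}(U_p)$ with $dx_p=\delta x_{p-1}$. Given stage $p-1$, let $\pi_i$ be the projections of $M_p$ and put $e=\sum(-1)^i\pi_i^*x_{p-1}$. Then $de=0$. This is clear for $p=0$, and for $p>0$ the terms of $\sum(-1)^i\pi_i^*\delta x_{p-2}$ cancel in pairs. So $e$ is a boundary $dx_p$ on some cover $U_p\to M_p$, as required.

By downward induction on $p=n-1,\dots,-1$ we now find $w_p\in N^{n-2-p}(U_p)$ with $\delta(x_p-dw_p)=0$. As $x_n$ has negative degree, $\delta x_{n-1}=0$ and we take $w_{n-1}=0$. Given $w_p$ with $p\ge0$, flasqueness gives $w_{p-1}$ with $\delta w_{p-1}=x_p-dw_p$. Then
\[\delta(x_{p-1}-dw_{p-1})=dx_p-d(x_p-dw_p)=0.\]
Finally $\delta$ is injective on $N^n(U)$, so $x_{-1}=dw_{-1}$.
\end{proof}

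The familiar proof of such a lemma uses induction on the statement that all cycles of degree $n$ bound, which is not $\Sigma$. Here both inductions concern one cycle.

\subsection{Resolutions}

\citet{Baer} built injectives by repeatedly adjoining missing extensions. \citet{Tohoku} carried this to sheaves, and \citet{Quillen} abstracted it as the small object argument. \citet{McZar} stops the iteration at $\omega$ by proving all relevant ideals are finitely generated. We need no such theorem, because we only extend along maps of finitely presented modules, as for the FP-injectives of \citet{Stenstrom}.

Let $\M$ be a set of locally injective maps between finitely presented modules, each named by its finite data. A module $I$ is \emph{$\M$-injective} if for each $\mu\colon A\to B$ in $\M$ every map $A\to I$ factors through $\mu$.

\begin{theorem}\label{T:resolution}
Every complex $K$ in degrees $\ge0$ has a locally injective local quasi-isomorphism $K\to I$, where $I$ is a complex of $\M$-injectives in degrees $\ge0$. The whole complex $I$ is one set, $\Sigma$-definable from the data.
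\end{theorem}
\begin{proof}
Let $D^nA$ be the complex $A\xrightarrow{1}A$ in degrees $n,n+1$. Chain maps $D^nA\to L$ correspond to maps $A\to L^n$.

Present $K_0=K$ with its sections as generators and the words vanishing in $K$ as relators. Given a presentation of $K_m$, consider all triples $t=(\mu,n,\alpha)$ where $\mu\colon A_t\to B_t$ is in $\M$, $n\ge0$, and $\alpha$ is a list of words naming a map $A_t\to K_m^n$. We do not identify different names for one map. Let $K_{m+1}$ be the pushout of
\[K_m\longleftarrow\bigoplus_tD^nA_t\longrightarrow\bigoplus_tD^nB_t.\]
To present it, add for each $t$ a copy of the generators and relators of $D^nB_t$, labelled by $m$ and $t$, and relators equating $\mu$ with $\alpha$ on the generators of $A_t$. This presentation is $\Sigma$ in that of $K_m$. By Lemma~\ref{L:recursion} all these presentations form one set. Let $I$ be presented by their union.

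A map $A\to I^n$ uses finitely many generators and relators, so it comes from some $K_m$. It extends to $B$ in $K_{m+1}$. So each $I^n$ is $\M$-injective.

The kernel of $K_m\to K_{m+1}$ is a quotient of the kernel of $\bigoplus_tD^n\mu$, so it is locally zero. The cokernel is $\bigoplus_tD^n\coker\mu$, so it is acyclic. Suppose a section of $K$ vanishes in $I$, hence in some $K_m$. Induction on $j\le m$ shows it vanishes locally in $K_{m-j}$. Thus $K\to I$ is locally injective.

It remains to show its cokernel is locally acyclic. A cycle of the cokernel is named by some $x$ in some $K_m$, with $dx=k$ in $K_m$ for a section $k$ of $K$. We show by induction on $j\le m$ that locally there are $x'$ in $K_{m-j}$ and $y$ in $K_m$ with
\[x=x'+dy\ \text{ in }K_m,\qquad dx'=k\ \text{ in }K_{m-j}.\]
Suppose this holds for $j$, and $l=m-j>0$. Then $x'$ is a cycle in the acyclic cokernel of $K_{l-1}\to K_l$. So $x'=x''+dy'$ with $x''$ from $K_{l-1}$. Now $dx''-k$ vanishes in $K_l$, hence locally in $K_{l-1}$. This gives the case $j+1$. At $j=m$ we see $x$ is locally a boundary modulo $K$.
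\end{proof}

Let $\M_0$ consist of the maps
\[\coker\bigl(R[U_n]\to R[U_{n-1}]\bigr)\longrightarrow R[U_{n-2}]\]
for all $n$-hypercovers with $n\ge0$, where $R[U_{-2}]=0$. They are locally injective by Lemma~\ref{L:exact}, and $\M_0$-injective means exactly flasque. So, after a shift, every bounded below complex $K$ has a specified \emph{flasque resolution} $K\to I(K)$.

For a subcomplex $K'\subseteq K$, monotonicity of $\Sigma$ formulas shows the presentation of $I(K')$ is part of that of $I(K)$, when both use the same lower bound on degrees. So the identity on words gives a map $I(K')\to I(K)$ extending the inclusion.

\section{Large-structure tools}\label{S:tools}

\subsection{Derived categories}

Shifts and cones of complexes are sets, and the usual matrix formulas make the homotopy category triangulated. The locally acyclic complexes form a triangulated subcategory. Verdier's calculus of fractions then gives a triangulated category $D(C,R)$ inverting local quasi-isomorphisms \citep[\S10.2]{KS}. Its objects and fractions are sets, and equality of fractions is definable. As $K\to\sh K$ is a local quasi-isomorphism, complexes of sheaves give an equivalent category. Write $D^+(C,R)$ for the full subcategory of bounded below complexes.

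For bounded below $K$ define
\[R\Gamma(U,K)=I(K)(U),\qquad H^n(U,K)=H^n\bigl(I(K)(U)\bigr).\]
These groups, for all $n$ and $U$ together, form one set.

\begin{theorem}\label{T:cohomology}
There are natural isomorphisms $H^n(U,K)\cong\Hom_{D}(R[U],K[n])$, and any bounded below flasque resolution computes these groups. On sheaves they form an effaceable $\delta$-functor with $H^0(U,F)=F(U)$.
\end{theorem}
\begin{proof}
By the calculus of fractions $\Hom_D(R[U],K[n])$ is the colimit of the groups $H^n(L(U))$ over local quasi-isomorphisms $K\to L$. Any such $L$ maps by a local quasi-isomorphism to a truncation $\tau_{\ge b}L$, and then to $I(\tau_{\ge b}L)$. So bounded below flasque complexes are cofinal. On these the system is constant, by Lemma~\ref{L:acyclic} applied to cones.

A locally exact short sequence gives a triangle, hence a long exact sequence. For a sheaf $F$ the map $F\to\ker(I^0\to I^1)$ is a local isomorphism of sheaves, so it is invertible. And $F$ embeds in $I^0$, which is its own flasque resolution and so has no higher cohomology.
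\end{proof}

\subsection{Geometric morphisms}\label{SS:direct}

A \emph{morphism} $f\colon(C,R)\to(C',R')$ is a functor $u\colon C'\to C$ preserving finite limits and covers, with a ring map $R'\to Ru$. Put $f_*F=Fu$. Since $u$ preserves hypercovers, $f_*$ preserves flasque modules.

Define $f^{-1}P(U)$ as the colimit of $P(V)$ over arrows $U\to uV$. A section is such an arrow with a section of $P(V)$, and two are equal if they agree on a common refinement. This is $\Sigma$. The colimit is filtered, so $f^{-1}$ is an exact left adjoint to $f_*$ on presheaves. If a section of $P(V)$ vanishes on a cover of $V$, its image in $f^{-1}P(U)$ vanishes on the pullback of that cover to $U$. So $f^{-1}$ preserves local quasi-isomorphisms.

\begin{theorem}\label{T:direct}
The formula $Rf_*K=f_*I(K)$ defines the right derived functor of $f_*$ on $D^+$. It satisfies
\[R(gf)_*\cong Rg_*Rf_*,\qquad H^n(V,Rf_*K)\cong H^n(uV,K).\]
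If $R=f^{-1}R'$, as for constant coefficients, then $Rf_*$ is right adjoint to $f^{-1}$.
\end{theorem}
\begin{proof}
Bounded below flasque complexes form a triangulated subcategory in which every bounded below complex has a resolution. By Lemma~\ref{L:acyclic}, $f_*$ sends its locally acyclic members to acyclic complexes. These are the standard conditions for a right derived functor to exist and be computed on that subcategory \citep[\S10.3]{KS}. Both formulas hold because $f_*I(K)$ is flasque.

For the adjunction let $P'\to P$ range over local quasi-isomorphisms, and $K\to I$ over bounded below flasque resolutions. Consider the colimit of the groups of homotopy classes
\[[f^{-1}P',I]\cong[P',f_*I].\]
Taken first over $I$ it is $\Hom_D(f^{-1}P,K)$. Taken first over $P'$ it is $\Hom_D(P,Rf_*K)$.
\end{proof}

Let $R^qf_*K$ be the sheaf associated to the $q$-th cohomology presheaf of $Rf_*K$.

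\begin{theorem}[Leray spectral sequence]\label{T:Leray}
For $K$ in degrees $\ge0$ there is a convergent spectral sequence
\[E_2^{p,q}\cong H^p(V,R^qf_*K)\ \Longrightarrow\ H^{p+q}(uV,K),\]
whose pages and differentials form one set.
\end{theorem}
\begin{proof}
Put $L=f_*I(K)$ and $I_q=I(\tau_{\le q}L)$. The truncations are an increasing family of subcomplexes. So the $I_q$, with their maps to each other and to $I(L)$, form one set. Take the exact couple $(i,j,k)$ with
\[A^{n,q}=H^n\bigl(I_q(V)\bigr),\qquad E^{n,q}=H^n\bigl(\mathrm{Cone}(I_{q-1}\to I_q)(V)\bigr).\]
The cone is flasque and isomorphic in $D$ to $(R^qf_*K)[-q]$. So $E^{n,q}\cong H^{n-q}(V,R^qf_*K)$.

The pages are $k^{-1}(\mathrm{im}\,i^r)/j(\ker i^r)$, with differentials induced by $j\,i^{-r}k$. Here $i^r$ is the identity on words. So these are $\Sigma$ uniformly in $r$, and the usual diagram chases identify each page with the cohomology of the previous one.

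We have $A^{n,q}=0$ for $q<0$. The complex $\tau_{>q}L$ has a flasque resolution in degrees $>q$, so $A^{n,q}\cong H^n(V,L)$ for $q\ge n$. This gives convergence to $H^n(V,L)\cong H^n(uV,K)$.
\end{proof}

Say $u$ \emph{lifts covers} if every cover of an object $uV$ is refined by the image of a cover of $V$.

\begin{theorem}[Comparison lemma]\label{T:compare}
If $u$ lifts covers then $H^n(uV,K)\cong H^n(V,f_*K)$. If also $u$ is full and faithful, and every object of $C$ is covered by objects $uV$, then $f_*$ is an equivalence between the categories of sheaves of sets.
\end{theorem}
\begin{proof}
The functor $f_*$ is exact on presheaves and now preserves local properties of sections. So $f_*K\to f_*I(K)$ is a flasque resolution, and $f_*$ commutes with $\sh$. If $u$ is full and faithful then the unit $P\to f_*f^{-1}P$ is invertible, and the counit $f^{-1}f_*G\to G$ is bijective at each $uV$. If such objects cover everything, the counit is a local isomorphism. Then $\sh f^{-1}$ is inverse to $f_*$.
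\end{proof}

\subsection{The usual cohomology}

This subsection is in ordinary set theory. We use Cartan's criterion: an abelian sheaf on a site with fibre products, whose augmented \v Cech complex is exact for every cover, has $H^n(U,F)=0$ for all $U$ and all $n>0$ \citep[Tag 03F9]{Stacks}.

\begin{theorem}\label{T:usual}
In a standard model, $R\Gamma$ and $Rf_*$ are the usual derived functors.
\end{theorem}
\begin{proof}
By Cartan's criterion flasque sheaves are acyclic for each $\Gamma(U,-)$, and hence for $f_*$. Bounded below acyclic resolutions compute derived functors.
\end{proof}

The same argument applies to nonstandard models, and yields theorems of \Sp\ which we have not proved by hand. Consider the following data:
\begin{itemize}
\item a site with finite limits whose covers are single arrows;
\item finitely many abelian sheaves on it, and maps between them;
\item their presheaves $H^0(-,F),H^1(-,F),\dots$, one sort for each numeral, with the induced maps and the connecting maps of specified short exact sequences.
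\end{itemize}
A \emph{cohomological sentence} is a first order sentence about such data. Its quantifiers range over objects, arrows, sections and cohomology classes. Cartan's criterion in any one degree is an example.

\begin{theorem}\label{T:transfer}
If a cohomological sentence is true of all such data, then \Sp\ proves it for the category of lists of every finitary site.
\end{theorem}
\begin{proof}
Take such data in any model of \Sp. Seen from outside, the model's lists, arrows and covers form a site of the stated kind, and its sheaves are sheaves on that site. The standard degrees of $I(F)$ resolve $F$ by sheaves with exact \v Cech complexes. By Cartan's criterion the model's groups of standard degree are the true cohomology groups of that site. Induced and connecting maps agree, since inside and outside they are computed from the same chain maps and cones. So the sentence holds in the model, and the completeness theorem applies.
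\end{proof}

Thus universes, points and injectives can be eliminated from the proof of any such sentence, leaving a proof at the level of I$\Sigma_1$.

\section{Universes and arbitrary sites}\label{S:universes}

\subsection{The theory \SU}

\begin{definition}
A \emph{universe} $\U$ is a set $D$ of individuals with a set-indexed family of subsets of $D$, called the \emph{$\U$-small} sets. The set $D$ contains the numbers, and contains a list just when it contains the entries. The family is closed under $\Sigma$ comprehension relativized to $D$, with parameters from $D$ and from the family.
\end{definition}

To make this one formula, require closure for a fixed finite list of $\Sigma$ formulas including all those used in this paper. The theory \SU\ adds three axioms to \Sp:
\begin{itemize}
\item Every set has a complement among the individuals.
\item Every relation contains a function with the same domain.
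\item Every set is $\U$-small for some universe $\U$.
\end{itemize}
So \SU\ has comprehension and induction for all formulas without set quantifiers.

\begin{theorem}\label{T:SU}
\SU\ is interpretable in \emph{ACA}$_0$ and has the same arithmetic theorems as \emph{PA}.
\end{theorem}
\begin{proof}
Take individuals to be numbers and sets to be sets. Choice holds by taking least witnesses. Given $X$, let $D=\N$ and take the family $(W_e^X)_{e\in\N}$ of all sets $\Sigma^0_1$ in $X$. The family exists by arithmetical comprehension. It is a universe since a $\Sigma$ formula with such parameters is again $\Sigma^0_1$ in $X$. Now ACA$_0$ is conservative over PA \citep[IX.1]{Simpson}, while \SU\ contains PA.
\end{proof}

Standard models satisfy \SU, using the sets $\Sigma$-definable from $X$ as a universe. A standard model may also contain \emph{full} universes, whose small sets are all the subsets of $D$. Taking the individuals to be a large enough $V_\lambda$ puts any given site in a full universe.

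A quantifier over $\U$-small sets is a quantifier over their indices, which are individuals. So the $\U$-small presheaves on a $\U$-small category form a category which is a set, and is small in a larger universe. The same goes for $\U$-small sheaves, and for $\U$-small complexes and fractions. Statements about all of these obey induction. This is how the SGA use universes.

\subsection{Sites}

We work in \SU. A \emph{$\U$-site} is a $\U$-small category $C$ with a set $J$ of indices of $\U$-small sieves satisfying Grothendieck's axioms for such sieves. That is, maximal sieves cover, pullbacks of covering sieves cover, and $T$ covers if $g^*T$ covers for all $g$ in some covering sieve. We do not ask $J$ to be $\U$-small, nor $C$ to have limits.

Topologies are usually generated by a transfinite induction. This can be avoided by a device like the positivity relations of formal topology \citep{Sambin}. Suppose given a $\U$-small family of \emph{basic covers}, finite or infinite, such that every pullback of the sieve generated by one contains another. Call a set $O$ of arrows to $U$ \emph{splitting} if
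\begin{itemize}
\item $gh\in O$ implies $g\in O$;
\item for $g\in O$, each basic cover of the domain of $g$ has a member $h$ with $gh\in O$.
\end{itemize}

\begin{lemma}
The $\U$-small sieves meeting every nonempty $\U$-small splitting set form a topology in which basic covers cover. In a full universe it is the topology they generate.
\end{lemma}
\begin{proof}
A nonempty splitting set contains the identity, so it meets maximal sieves and basic covers. Suppose $S$ covers, $g^*T$ covers for all $g\in S$, and $O$ is nonempty and splitting. Pick $g\in S\cap O$. Then $\{h\mid gh\in O\}$ is nonempty and splitting, so it meets $g^*T$. Hence $O$ meets $T$.

For pullbacks let $g\colon V\to U$, and let $O'$ be nonempty and splitting over $V$. Let $O$ be the set of $k$ such that $gh$ factors through $k$ for some $h\in O'$. It is $\U$-small. If $gh=kl$, pull a basic cover of the domain of $k$ back along $l$ and split $O'$ at $h$. This shows $O$ is splitting. So a covering sieve $S$ contains some $k\in O$, and then $h\in g^*S\cap O'$.

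In a full universe the splitting sets are the complements of the closed sieves. A sieve covers in the generated topology just when the only closed sieve containing it is maximal.
\end{proof}

Grothendieck regards a topos as a site in a larger universe (SGA~4 IV). We do likewise but keep only finite covers, in the spirit of the ind-sheaves of \citet{KSind} and the ideals of \citet{ABSS}.

Let $C_\U$ be the category of $\U$-small presheaves on $C$ and $\U$-small maps. A finite family $\{P_i\to P\}$ is a \emph{cover} if for every section $x$ of $P$, the sieve of arrows along which $x$ lifts to some $P_i$ is in $J$. A single arrow of $C_\U$ can thus express an infinite cover in $C$.

A \emph{morphism of $\U$-sites} is given by a $\U$-small functor $u\colon C'\to C$ such that for each $U$ the category of arrows $U\to uV$ is cofiltered, and the image of each covering sieve generates a covering sieve.

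\begin{theorem}\label{T:big}
$C_\U$ is a finitary site, and each morphism of $\U$-sites induces a morphism of these finitary sites.
\end{theorem}
\begin{proof}
The category, its limit cones and its covers are sets, as their definitions quantify only over individuals. A terminal object and pullbacks exist by closure of $\U$, and then all finite limits exist by induction. Likewise the lifting sieves are $\U$-small.

A section of $Q$ lifts to $Q\times_PP_i$ just when its image in $P$ lifts to $P_i$. So covers pull back. Suppose $\{P_i\to P\}$ and all $\{P_{ij}\to P_i\}$ cover, and let $T$ be the sieve along which $x$ lifts to some $P_{ij}$. If $x$ lifts to $y$ in $P_i$ along $g$, then $g^*T$ contains the covering sieve for $y$. So $T$ covers, and covers compose.

Given $u$, define $u_!P(U)$ as the filtered colimit of $P(V)$ over $U\to uV$. It is $\U$-small, and choice makes $u_!$ a functor on indices. It preserves finite limits. Suppose a section of $u_!P$ is named by $g\colon U\to uV$ and $x\in P(V)$, and $x$ lifts along a covering sieve $S$. Then the section lifts along the pullback by $g$ of the sieve generated by $uS$. So $u_!$ preserves covers.
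\end{proof}

A $\U$-small presheaf $F$ on $C$ gives the representable presheaf $F^\sharp=\Hom(-,F)$ on $C_\U$. Fix a $\U$-small presheaf of rings $\Oo$ and put $R=\Oo^\sharp$. Then $\sharp$ takes $\Oo$-modules to $R$-modules. It preserves local exactness. Indeed suppose $A\to B\to B'$ is locally exact for $J$, and $P\to B$ vanishes in $B'$. Then $P\times_BA\to P$ is a cover on which the map lifts. Ring maps $\Oo'\to\Oo u$ induce ring maps $\Oo'^\sharp\to\Oo^\sharp u_!$ by adjunction.

We define the sheaves, derived category and cohomology of the $\U$-site to be those of $C_\U$. \emph{Theorems~\ref{T:sheaves}, \ref{T:resolution} and \ref{T:cohomology}--\ref{T:compare} now apply to every $\U$-site.}

\subsection{Injectives}

Call a module $I$ on $C_\U$ \emph{$\U$-injective} if every map $A^\sharp\to I$ extends to $B^\sharp$, for every $\U$-small map $A\to B$ of $\Oo$-modules which is locally injective for $J$.

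\begin{theorem}\label{T:injective}
Every bounded below complex of modules on $C_\U$ has a resolution by flasque $\U$-injective sheaves, existing as one set.
\end{theorem}
\begin{proof}
Regard $A$, $A\times A$ and $\Oo\times A$ as objects of $C_\U$. The relators $[a+b]-[a]-[b]$ and $[ra]-r[a]$ give an exact sequence
\[R[A\times A]\oplus R[\Oo\times A]\longrightarrow R[A]\longrightarrow A^\sharp\longrightarrow0,\]
since at each $P$ this is the standard presentation of the $R(P)$-module $A^\sharp(P)$. So $A^\sharp$ is finitely presented, however large $A$ is within $\U$. The maps $A^\sharp\to B^\sharp$ are locally injective and form a set. Add them to $\M_0$ and apply Theorem~\ref{T:resolution}.
\end{proof}

\subsection{Change of universe}

With infinite covers the groups can depend on $\U$. For example $H^0$ of a countable discrete space consists of $\U$-small sequences. The next two theorems show there is no such dependence for finitary sites, or among full universes.

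\begin{theorem}
Let $C$ be a $\U$-small finitary site, with $J$ the sieves containing a cover, and let $y\colon C\to C_\U$ be the Yoneda functor. \SU\ proves $H^n(yU,F^\sharp)\cong H^n(U,F)$ for every $\U$-small module $F$.
\end{theorem}
\begin{proof}
The functor $y$ preserves finite limits and covers. Given a cover of $yU$, the lifting sieve of $1_U$ contains a cover of $U$. So $y$ lifts covers. As $F^\sharp y\cong F$, Theorem~\ref{T:compare} applies.
\end{proof}

\begin{theorem}\label{T:full}
Let $\U$ be a full universe in a standard model, and $(C,J,\Oo)$ any ringed $\U$-site. Define $F^\sharp=\Hom(-,F)$ for all sheaves of $\Oo$-modules $F$. Then $\sharp$ is an exact full embedding into sheaves of $R$-modules on $C_\U$, and it preserves cohomology and higher direct images.
\end{theorem}
\begin{proof}
By Theorem~\ref{T:usual} we may compute on $C_\U$ with ordinary derived functors. Covers in $C_\U$ become epimorphic families of $J$-sheaves, so $F^\sharp$ is a sheaf. A map $F^\sharp\to G^\sharp$ is determined by its values on representables, so $\sharp$ is full and faithful.

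Let $A\to B\to B'$ be exact, and let $P\to B$ vanish in $B'$, with $P$ $\U$-small. Then $P\times_BA\to P$ is locally surjective. Choose one preimage for each section in its image. These generate a subpresheaf of cardinality at most $|D|$. So it is isomorphic to an object of $C_\U$, which covers $P$ and on which the map lifts. Thus $\sharp$ is exact.

Let $P_\bullet$ be a hypercover in $C_\U$. Evaluate Lemma~\ref{L:exact} at representables. A cover of $yV$ splits over a $J$-covering sieve on $V$, so the complex $\Oo[P_\bullet]$ of free modules on $C$ is locally exact for $J$ in the same range. For an injective sheaf $I$ we have $I^\sharp(P_\bullet)=\Hom(\Oo[P_\bullet],I)$, so $I^\sharp$ is flasque.

Hence $\sharp$ takes injective resolutions to flasque resolutions. Finally $I^\sharp(yU)=I(U)$ and $I^\sharp(1)=\Gamma(I)$, while $(f_*I)^\sharp=f_*(I^\sharp)$ by adjunction.
\end{proof}

\section{The weakest possible foundation}\label{S:lower}

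\subsection{Cohomology groups}

Let $G=\{1,\sigma\}$. The $G$-modules are the abelian sheaves on the site of finite $G$-sets, that is the \'etale sheaves on $\mathrm{Spec}\,\mathbb{R}$. In RCA$_0$ a countable group has literal equality.

\begin{theorem}\label{T:ACA}
Over \emph{RCA}$_0$ the following implies \emph{ACA}$_0$: for each short exact sequence $0\to A\to B\to Q\to0$ of countable $G$-modules there is a countable group $H^1(A)$ and an exact sequence $B^G\to Q^G\xrightarrow{\delta}H^1(A)$.
\end{theorem}
\begin{proof}
It suffices to show every injection $g\colon\N\to\N$ has a range \citep[III.1.3]{Simpson}. Let $Q$ be the $\mathbb{F}_2$-vector space with basis $a_n,b_n$ for $n\in\N$, where $\sigma a_n=a_n$ and $\sigma b_n=b_n+a_{g(n)}$. Let $B=Q\oplus Q$ with $\sigma(x,y)=(\sigma y,\sigma x)$. Map it onto $Q$ by addition, with the diagonal as kernel $A$. The image of $B^G$ is $(1+\sigma)Q$, which is spanned by the $a_{g(n)}$. So $\{k\mid\delta a_k=0\}$ is the range of $g$.
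\end{proof}

So any foundation containing RCA$_0$, in which these groups exist with their equality and inequality, contains PA. The theory \Sp\ gets below PA by letting equality be $\Sigma$. That too has a limit. Recall that I$\Delta_0+\exp+{}$B$\Sigma_1$ is elementary function arithmetic with $\Sigma_1$ collection.

\begin{theorem}\label{T:PRA}
Over \emph{I}$\Delta_0+\exp+{}$\emph{B}$\Sigma_1$ the following implies \emph{I}$\Sigma_1$: for every abelian group $A$ with $\Sigma_1$ equality, evaluation at $1$ is injective on $\Hom(\Z,A)$.
\end{theorem}
\begin{proof}
Let $\phi$ be $\Sigma_1$, true at $0$ and preserved by successor. By collection the set
\[H=\{k\in\Z\mid\exists i\,(|k|\le2^i\wedge\forall j\le i\ \phi(j))\}\]
is $\Sigma_1$. It is a subgroup containing $1$. So $\Z\to\Z/H$ kills $1$, and by hypothesis is zero. Then $2^n\in H$ for each $n$, which gives $\phi(n)$.
\end{proof}

The hypothesis is part of Theorem~\ref{T:cohomology} for $H^0$ of a point. So the results in \Sp\ cannot be lowered to elementary function arithmetic while all such presented groups are allowed.

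\subsection{Absolute injectives}

The restriction to $\U$ in Theorem~\ref{T:injective} is necessary.

\begin{theorem}\label{T:power}
\SU\ proves the following. Let $B$ be the Boolean ring of finite and cofinite subsets of a set $X$. If $B$ embeds in an injective $B$-module $I$, then every subset of $X$ has the form $\{x\in X\mid\{x\}\cdot m\ne0\}$ for some $m\in I$. Consequently not every module embeds in an injective.
\end{theorem}
\begin{proof}
Given $T\subseteq X$, the map $e\mapsto e\cap T$ from the ideal of finite sets to $B\subseteq I$ is linear. Extend it to $B$ and let $m$ be the image of $1$. Then $\{x\}\cdot m=\{x\}\cap T$. For the last claim let $X$ be the set of all individuals. The set of names $m$ in $I$ with $\{m\}\cdot m=0$ cannot have the stated form.
\end{proof}

So absolute injectives already supply power sets, in indexed form, just as the elementary topos axioms do. This is the strength measured by the lower bound in \citet{McLarge}. The derived functors do not need it.

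\section{Toward Fermat's Last Theorem in PA}\label{S:Fermat}

We have not proved Fermat's Last Theorem in PA. The general theory of sheaf cohomology developed here is no obstacle to doing so. For a computably enumerable finitary site and sheaf, Theorem~\ref{T:S} gives computably enumerable presentations of all the cohomology groups, and proves their long exact sequences in I$\Sigma_1$. \citet{PTL} and \citet{MO} obtain algorithms for \'etale cohomology with finite coefficients by searching through cocycles and hypercovers. Their results rest on geometric finiteness theorems and do not concern provability. In \SU\ one also has induction for statements about all schemes and sheaves in a universe, which is the form taken by d\'evissage.

What remains is specific geometry and arithmetic. The finiteness, base change and duality theorems, passage to $\ell$-adic limits, and the analytic theory of automorphic forms must each be checked at this level. That is the work outlined by \citet{Macintyre}.

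\end{document}
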